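# Closed-form initial data for orbiting and spinning black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every simulation of a black-hole binary starts from a solution of the Einstein constraints. Closed-form vacuum solutions have been available for non-spinning holes at rest, while motion and spin have required the solution of non-linear partial differential equations. We construct smooth, exact vacuum data for any number of moving and spinning black holes from elementary functions and finitely many integrals. Each hole is surrounded by an exact piece of the Kerr geometry. The mass ratios are arbitrary, the spins may be extremal, and the speeds may be arbitrarily close to that of light. The holes must be sufficiently far apart and their axes pairwise skew. The method rests on one polarization of axisymmetric gravitational waves, whose amplitude can be read off algebraically from the Hamiltonian constraint. It also gives a closed-form, fully non-linear version of Carlotto–Schoen shielding.

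## 1. Introduction

A Newtonian binary is prepared by writing down two positions and two velocities. In general relativity one must instead find a metric $\gamma_{ij}$ and an extrinsic curvature $K_{ij}$ that obey the constraints. With $\pi_{ij}=K_{ij}-K\gamma_{ij}$, these read in vacuum

$$
\mathcal H\equiv\mathcal R-\pi^{ij}\pi_{ij}+\tfrac12(\pi^i{}_i)^2=0,\qquad \nabla_j\pi^j{}_i=0. \tag{1}
$$

Here $\mathcal R$ and $\nabla$ are the scalar curvature and connection of $\gamma$, and we use geometric units.

In his review [1] of the 2005 breakthroughs in numerical relativity [2], Sperhake divides the black-hole (BH) two-body problem into a list of tasks. Solving (1) is one of them. The closed-form solutions of Misner and of Brill and Lindquist [3] have neither momentum nor spin. Bowen–York puncture data [4] have both, but their conformal factor must be computed numerically and their dimensionless spin is limited to about $0.93$. To our knowledge, later work has not produced closed-form vacuum data for an orbiting or spinning binary (see Sec. 5).

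We construct such data here. *Closed form* means that they arise from piecewise elementary functions by finitely many elementary operations, differentiations and integrations. No iteration, series or implicit equation is involved.

**Theorem.** *Let $L_1,\dots,L_N$ be pairwise skew lines in $\mathbb R^3$, where $L_I$ passes through $\vec r_I$ with unit direction $\vec e_I$. Fix a length $b$ and a speed $v_0<1$. There is an $\epsilon_0>0$ with the following property. For each $I$ choose a mass $0<m_I\le\epsilon_0b$, a velocity $|\vec v_I|\le v_0$ and a spin parameter $a_I$, of one of the two types*

- **(K)** $|a_I|\le m_I$ *and* $\vec v_I\perp\vec e_I$;
- **(S)** $a_I=0$ *and* $\vec v_I\parallel\vec e_I$.

*Then (1) has a smooth closed-form solution on $\mathbb R^3\setminus\{\vec r_1,\dots,\vec r_N\}$ with these properties.*

1. *In a solid hyperboloid around $L_I$, whose size does not depend on the masses, the data are exactly those of a slice of Kerr with mass $m_I$ and spin $a_Im_I\vec e_I$. Its stationary Killing vector tends at infinity to $\Gamma_I(1,\vec v_I)$, where $\Gamma_I=(1-v_I^2)^{-1/2}$.*
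2. *Outside $N$ larger, disjoint hyperboloids, they equal the data $(\gamma^0,K^0)$ of an explicit spacelike graph $t=T(\vec r)$ in Minkowski spacetime. In all directions $\gamma-\gamma^0=O(r^{-1})$ and $K-K^0=O(r^{-2})$, and each derivative gains a factor $r^{-1}$.*
3. *If all holes of type (K) are at rest, then $T=0$ and the data are asymptotically flat. Their ADM charges are $\sum E_I$, $\sum\vec P_I$ and $\sum(\vec r_I\times\vec P_I+a_Im_I\vec e_I)$, with $(E_I,\vec P_I)=\Gamma_Im_I(1,\vec v_I)+O(m_I^2/b)$.*

By scaling, any given masses are admissible once the configuration is dilated sufficiently.

We begin in Sec. 2 with the weak-field problem. Section 3 introduces the mechanism that makes the non-linear problem solvable and states the result for one hole, which is proved in Sec. 4. Earlier work is discussed in Sec. 5. In Sec. 6 we prove the theorem and identify the binaries it covers, and Sec. 7 sets out its limitations.

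## 2. The weak-field problem

Our strategy is to confine the field of each hole to a neighbourhood of its axis, so that different holes can be added without error. In linearized gravity such confinement is achieved by cutting off potentials [5]. We need an axisymmetric version of this device.

Consider the metric

$$
\gamma=h+R^2d\phi^2,\qquad h=e^{2A}d\rho^2+e^{2B}dz^2,\qquad R=\rho e^{C}, \tag{2}
$$

where all functions depend on $(\rho,z)$. Coordinate subscripts on scalars denote derivatives. If $\mathcal K_h$ is the Gauss curvature of $h$, then

$$
\mathcal R=2\mathcal K_h-2R^{-1}\Delta_hR. \tag{3}
$$

The part of (3) linear in $(A,B,C)$ is

$$
\mathcal R_{\rm lin}=-2(A+C)_{zz}-\frac2\rho\,\partial_\rho\big[\rho(B+C)_\rho+C-A\big].
$$

Define a linear map $(A,B,C)=\mathcal M(\Phi,Q,U)$ by

$$
A+C=\Phi_\rho/\rho,\qquad B+C=Q,\qquad A-C=\rho Q_\rho+\Phi_{zz}+2U. \tag{4}
$$

Substitution gives

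$$
\mathcal R_{\rm lin}=4U_\rho/\rho. \tag{5}
$$

Thus $\Phi$ and $Q$ are free potentials, while $U$ produces an energy density.

The $z$ component of the linearized momentum constraint is solved by a stream function $\Pi$,

$$
\rho\,\pi^{zz}=\Pi_\rho,\qquad \rho\,\pi^{\rho z}=-\Pi_z. \tag{6}
$$

The $\rho$ component determines the azimuthal stress algebraically.

For a mass $m$ moving along the axis with velocity $v$, put $\Gamma=(1-v^2)^{-1/2}$ and $r_v^2=\rho^2+\Gamma^2z^2$. Its linearized field is

$$
A=C=\frac m{r_v},\quad B=\Gamma^2(1+v^2)\frac m{r_v},\quad
\pi^{zz}=-2v\,\partial_z\frac m{r_v},\quad \pi^{\rho z}=-2\Gamma^2v\,\partial_\rho\frac m{r_v}. \tag{7}
$$

This corresponds to $U=0$ and

$$
\Phi_0=2mr_v,\qquad Q_0=2\Gamma^2m/r_v,\qquad \Pi_0=-2\Gamma^2vmz/r_v. \tag{8}
$$

Multiplying (8) by a cutoff that equals one near the axis confines the field and preserves the linearized constraints. In the full equations it leaves errors of order $m^2$, which we now have to remove exactly.

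## 3. The non-linear problem

Let Greek indices refer to the $(\rho,z)$ half-plane, and let $D$ be the connection of $h$. We call $\pi$ *block diagonal* if

$$
\pi=p_{\mu\nu}dx^\mu dx^\nu+nR^2d\phi^2 .
$$

The momentum constraint then reads

$$
D_\nu(Rp^\nu{}_\mu)=n\,\partial_\mu R. \tag{9}
$$

By a *twist* we mean the replacement $d\phi\to d\phi+f(\rho,z)\,dz$ in both $\gamma$ and $\pi$. Where $f$ depends only on $z$, this is a change of coordinates. In general it has the following effect.

**Lemma.** *A twist of block-diagonal data leaves the momentum constraint unchanged and replaces $\mathcal H$ by*

$$
\mathcal H-\tfrac12R^2e^{-2A-2B}f_\rho^2. \tag{10}
$$

*Proof.* The scalar curvature of $h+R^2(d\phi+\mathcal A)^2$ is (3) minus $\frac14R^2F_{\mu\nu}F^{\mu\nu}$, where $F=d\mathcal A$. This is the standard Kaluza–Klein formula, familiar from the reduction along a Killing vector [6]. The orthonormal components of $\pi$ do not change, and (10) follows.

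For the momentum constraint, write

$$
\nabla_j\pi^j{}_i=(\det\gamma)^{-1/2}\partial_j\big[(\det\gamma)^{1/2}\pi^j{}_i\big]-\tfrac12\pi^{jk}\partial_i\gamma_{jk}.
$$

The quantities $\det\gamma$, $\pi^\nu{}_\mu=p^\nu{}_\mu$ and $\pi^\nu{}_\phi=0$ do not involve $f$. In the coframe $(d\rho,dz,d\phi+f\,dz)$, the only new term in $\partial_i\gamma$ is $2R^2(\partial_if)\,dz\,(d\phi+f\,dz)$. Its contraction with $\pi$ vanishes by block diagonality. ∎

The Hamiltonian constraint has thereby become an inequality. If $\mathcal H$ is the square of a smooth function supported away from the axis, a single integral converts it into gravitational waves.

We apply this to two exact solutions, called the *seeds*. Write $\rho=r\sin\vartheta$ and $z=r\cos\vartheta$.

**Kerr at rest.** In quasi-isotropic coordinates [7], put $r_B=r+m+(m^2-a^2)/(4r)$ and $\Sigma=r_B^2+a^2\cos^2\vartheta$. The metric has the form (2) with

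$$
e^{2A}=e^{2B}=\frac\Sigma{r^2},\qquad R^2=\Big(r_B^2+a^2+\frac{2ma^2r_B\sin^2\vartheta}\Sigma\Big)\sin^2\vartheta .
$$

The non-zero components of the extrinsic curvature are

$$
K_{\rho\phi}=-\frac{\omega_z}{2R},\qquad K_{z\phi}=\frac{\omega_\rho}{2R}, \tag{11}
$$

where $\omega$ is

$$
\omega_K=2ma\Big(\cos^3\vartheta-3\cos\vartheta-\frac{a^2\cos\vartheta\sin^4\vartheta}\Sigma\Big).
$$

For this seed we set $v=0$.

**Schwarzschild moving along the axis.** Put $\psi=1+m/(2r_v)$ and $\alpha=(2r_v-m)/(2r_v+m)$. A Lorentz transformation of the isotropic metric [8] gives

$$
e^{A}=e^{C}=\psi^2,\qquad e^{2B}=\Gamma^2(\psi^4-v^2\alpha^2),\qquad
K_{ij}=\frac{e^B}{2\alpha\psi^2}\,\mathcal L_\xi\gamma_{ij},\qquad \xi=v\alpha^2e^{-2B}\partial_z .
$$

The factor $1/\alpha$ cancels. These data are therefore smooth for $r>0$, and they are block diagonal.

To first order in $m$, both seeds reduce to (7).

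We introduce oblate spheroidal coordinates $(x,y)$ and a local length scale $\ell$ by

$$
z+i\rho=b\sinh(y+ix),\qquad \ell=b\cosh y .
$$

The set $\Omega_\theta=\{x\le\theta\}$ is the solid hyperboloid $\rho^2/\sin^2\theta-z^2/\cos^2\theta\le b^2$. It contains the entire axis and the ball $r\le b\sin\theta$.

**Proposition.** *Let $0<\theta\le\pi/4$ and $v_0<1$. There is an $\epsilon_0(\theta,v_0)>0$ such that every seed with $m\le\epsilon_0b$, $|a|\le m$ and $|v|\le v_0$ gives a smooth, axisymmetric, closed-form solution of (1) on $\mathbb R^3\setminus\{0\}$. This solution is isometric to the seed in $\Omega_{2\theta/3}$ and equals $(\delta,0)$ outside $\Omega_\theta$. It obeys $\gamma-\delta=O(r^{-1})$ and $K=O(r^{-2})$, with the corresponding derivative bounds. Its ADM charges are*

$$
E=\Gamma m+O(m^2/b),\qquad P_z=\Gamma mv+O(m^2/b),\qquad J_z=am .
$$

The proof consists of four tasks.

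- Remove the components (11), to which the lemma does not apply.
- Cut off the metric while creating a positive energy density.
- Solve (9) exactly, with a stress that vanishes outside $\Omega_\theta$.
- Show that $\sqrt{\mathcal H}$ is smooth, and apply the twist.

## 4. The ingredients of the construction

### 4.1. Cutoffs and estimates

Put $x_j=(8+j)\theta/12$ for $j=0,\dots,4$. Until the final twist, the seed is left untouched for $x\le x_0$. In the strip $x_0\le x\le x_4$, the lengths $\rho$, $r$, $r_v$ and $\sqrt{z^2+b^2}$ are all comparable to $\ell$.

On this strip, $F=O(w)$ will mean that $F$ is smooth up to the boundary and that each derivative $\partial_x^i\partial_y^jF$ is bounded by a constant times $w$. The constants depend only on $i$, $j$, $\theta$ and $v_0$. A derivative with respect to $\rho$ or $z$ therefore gains a factor $1/\ell$. Unless stated otherwise, tensor components refer to $(\rho,z)$. We assume throughout that $m/b$ is small.

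Let $\Theta(s)=1$ for $s\le0$ and $\Theta(s)=0$ for $s\ge1$, and in between let

$$
\Theta(s)=\Big[1+\exp\Big(\frac1{1-s}-\frac1s\Big)\Big]^{-1}.
$$

Rescaling its argument linearly, we obtain three functions of $x$ that fall from $1$ to $0$:

$$
\chi_0\ \text{ on }[x_0,x_1],\qquad \chi\ \text{ on }[x_2,x_3],\qquad \eta\ \text{ on }[x_1,x_4].
$$

Near $s=0$, the functions $1-\Theta$ and $|\Theta'|$ are positive smooth multiples of $e^{-1/s}$ and $s^{-2}e^{-1/s}$, respectively. The behaviour near $s=1$ is symmetric. This has two consequences.

**(a)** The function $\sqrt{|\eta'|}$ is smooth on $\mathbb R$. Moreover, $1-\eta=|\eta'|\,O(1)$ on $[x_1,x_2]$ and $\eta=|\eta'|\,O(1)$ on $[x_3,x_4]$.

**(b)** If $F=O(w)$ on $[x_1,x_2]$, with $w$ independent of $x$, then $\int_{x_1}^x|\eta'|F\,dx$ and its first $(x,y)$ derivatives are $|\eta'|\,O(w)$ there.

Statement (b) follows from the identity

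$$
\int_0^s t^{-2}e^{-1/t}F(t)\,dt=e^{-1/s}\int_0^\infty e^{-k}F\Big(\frac s{1+sk}\Big)dk .
$$

The last integral can be differentiated any number of times for $s\ge0$, since this produces only polynomial growth in $k$.

### 4.2. Spin

For any metric (2) with $A=B$, the tensor (11) satisfies the momentum constraint for every function $\omega$. Indeed, the only non-trivial component is $\partial_\rho(RK_{\rho\phi})+\partial_z(RK_{z\phi})=0$. By (3), the Hamiltonian constraint is

$$
A_{\rho\rho}+A_{zz}+\frac{R_{\rho\rho}+R_{zz}}R+\frac{\omega_\rho^2+\omega_z^2}{4R^4}=0. \tag{12}
$$

In the Kerr seed we keep $R$, replace $\omega_K$ by $\omega=\chi_0\omega_K$, and add a function $\sigma$ to both $A$ and $B$. The coordinates $(x,y)$ are conformal, so (12) continues to hold if

$$
\sigma_{xx}+\sigma_{yy}=S\equiv\frac{(\partial_x\omega_K)^2+(\partial_y\omega_K)^2-\omega_x^2-\omega_y^2}{4R^4}. \tag{13}
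$$

We also require $\sigma=0$ for $x\le x_0$. This is a Cauchy problem for the Laplacian. It is solvable because $S$ is analytic in $y$.

To see this, replace $y$ by $y+it$ with $|t|\le\theta/2$. For $x\ge x_0$,

$$
\operatorname{Re}\,r^2=b^2\big(\sinh^2y\,\cos2t+\sin^2x-\sin^2t\big)\ge{\rm const}\cdot\ell^2>0 .
$$

Hence $r$ is holomorphic there, and $|r|$ and $|\rho|$ are comparable to $\ell$. The denominators $\Sigma=r^2[1+O(m/\ell)]$ and $R^2=\rho^2[1+O(m/\ell)]$ do not vanish. Thus $S$ is holomorphic in $y$ and is $O(m^4/\ell^4)$ on this complex domain.

The complexified d'Alembert formula [9] now gives

$$
\sigma(x,y)=\frac12\int_{x_0}^xdx'\int_{-(x-x')}^{x-x'}S(x',y+it)\,dt. \tag{14}
$$

Only $|t|\le\theta/3$ occurs in (14). To check (13), put $y_\pm=y\pm i(x-x')$ and differentiate:

$$
\sigma_{xx}-S=\frac i2\int_{x_0}^x\big[S_y(x',y_+)-S_y(x',y_-)\big]dx'=-\sigma_{yy}.
$$

The function $\sigma$ is real and is $O(m^4/\ell^4)$. It extends smoothly by zero to $x\le x_0$, where $S$ vanishes.

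The modified Kerr data solve (1) in $\Omega_\theta$ and have $K=0$ for $x\ge x_1$. From now on a star denotes either these data or the unmodified Schwarzschild seed. On $[x_1,x_4]$ both are block diagonal and satisfy

$$
(A_*,B_*,C_*)=\mathcal M(\Phi_0,Q_0,0)+\mathcal N,\qquad \mathcal N=O(m^2/\ell^2), \tag{15}
$$

$$
p_*,\,n_*=O(m/\ell^2),\qquad
\rho p_*^{zz}=\partial_\rho\Pi_0+O(m^2/\ell^2),\qquad
\rho p_*^{\rho z}=-\partial_z\Pi_0+O(m^2/\ell^2). \tag{16}
$$

Equation (15) defines $\mathcal N$ explicitly.

### 4.3. The metric

Let $c$ be a parameter with $1\le c\le b/m$. *All estimates up to and including (27) are uniform in $c$.* Define

$$
G(z)=\frac{cm^2}b\Big[z\arctan\frac zb-\frac b2\ln\Big(1+\frac{z^2}{b^2}\Big)\Big],\qquad G''=\frac{cm^2}{z^2+b^2},
$$

and set

$$
(A,B,C)=\mathcal M\big(\chi(\Phi_0+G),\ \chi Q_0,\ -\tfrac12\eta G''\big)+\chi\mathcal N. \tag{17}
$$

By (4), $\mathcal M(G,0,-\frac12G'')=0$. The metric (17) therefore equals the starred metric for $x\le x_1$. It is Euclidean for $x\ge x_4$. Since $G=O(m\ell)$, we have $A,B,C=O(m/\ell)$.

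On the two edge strips $[x_1,x_2]$ and $[x_3,x_4]$, the cutoff $\chi$ is constant and (17) becomes

$$
h=e^{2u}\bar h,\qquad R=e^{-u}\bar R,\qquad u=\tfrac12(\chi-\eta)G''. \tag{18}
$$

The barred metric is the starred one on the first strip and the Euclidean one on the second. By (a),

$$
u,\ u_x,\ u_y=|\eta'|\,O(cm^2/\ell^2). \tag{19}
$$

The deformation (18) leaves $R^2h$ fixed. Since (3) can be rewritten as $\mathcal R=2R^2\mathcal K_{R^2h}-2|d\ln R|_h^2$, we obtain the exact relation

$$
e^{2u}\mathcal R=\bar{\mathcal R}+4\langle du,d\ln\bar R\rangle_{\bar h}-2|du|^2_{\bar h}. \tag{20}
$$

No second derivatives of $u$ appear in (20). This will let us control the sign of $\mathcal H$ up to the edges of the strip.

### 4.4. The momentum constraint

For the Kerr seed we take $\pi=0$ in $x\ge x_1$, and nothing more is needed. Consider now the moving Schwarzschild seed.

The vector $\tau=\partial_z-(R_z/R_\rho)\partial_\rho$ is tangent to the level sets of $R$. It satisfies $\tau=\partial_z+O(m/\ell)$ and $D\tau=O(m/\ell^2)$. Equation (9) is equivalent to

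$$
\mathcal E[p]\equiv\tau^\mu D_\nu(Rp^\nu{}_\mu)=0,\qquad n=\frac{D_\nu(Rp^\nu{}_\rho)}{R_\rho}. \tag{21}
$$

We use the second equation to define $n$.

As a first approximation to $p$ we cut off the stream function:

$$
p_1^{\rho\rho}=\chi p_*^{\rho\rho},\qquad
p_1^{\rho z}=\chi p_*^{\rho z}-\frac{\Pi_0\chi_z}\rho,\qquad
p_1^{zz}=\chi p_*^{zz}+\frac{\Pi_0\chi_\rho}\rho .
$$

Its error vanishes outside $[x_1,x_3]$ and satisfies

$$
\mathcal E[p_1]=|\eta'|\,O(m^2/\ell^3). \tag{22}
$$

On $[x_2,x_3]$, where $|\eta'|$ is bounded below, this holds because the terms linear in $m$ cancel by (6) and (16). On $[x_1,x_2]$ we have $p_1=p_*$, so the error vanishes when $u$ and its first derivatives do. By (19) it is $|\eta'|\,O(cm^3/\ell^4)$, and $cm\le\ell$.

We remove the error by adding

$$
p_Y^{\mu\nu}=\frac1R\left[\frac{Y^\mu\tau^\nu+\tau^\mu Y^\nu}{|\tau|^2}-\frac{\langle Y,\tau\rangle\,\tau^\mu\tau^\nu}{|\tau|^4}\right]
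$$

for a suitable vector $Y$. Since $Rp_Y^{\mu\nu}\tau_\nu=Y^\mu$, we have

$$
\mathcal E[p_Y]=D_\mu Y^\mu+q_\mu Y^\mu,\qquad q_\mu Y^\mu\equiv-Rp_Y^{\mu\nu}D_\mu\tau_\nu .
$$

In the coordinates $(x,y)$, the components $q_x,q_y$ are $O(m/\ell)$, and the area density $\sqrt h$ is comparable to $\ell^2$. Put

$$
Z=\int_{x_1}^xq_x\,dx,\qquad \tilde q=q_y-\partial_yZ,\qquad
W^\mu=e^Z\sqrt h\,Y^\mu,\qquad \mathcal F=-e^Z\sqrt h\,\mathcal E[p_1].
$$

Then $\tilde q=O(m/\ell)$ and $\mathcal F=|\eta'|\,O(m^2/\ell)$. The equation $\mathcal E[p_1+p_Y]=0$ becomes

$$
\partial_xW^x+\partial_yW^y+\tilde q\,W^y=\mathcal F .
$$

For any function $\lambda(y)$, it is solved by

$$
W^y=-\chi'\lambda,\qquad W^x=\int_{x_1}^x\big[\mathcal F+\chi'(\lambda'+\tilde q\lambda)\big]dx. \tag{23}
$$

Because $\int\chi'dx=-1$, this solution vanishes for $x\ge x_3$ precisely if

$$
\lambda'-\lambda\int_{x_1}^{x_3}\chi'\tilde q\,dx=\int_{x_1}^{x_3}\mathcal F\,dx .
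$$

We therefore choose

$$
\lambda=e^{\Lambda}\int_0^ye^{-\Lambda}\int_{x_1}^{x_3}\mathcal F\,dx\,dy,\qquad
\Lambda=\int_0^y\int_{x_1}^{x_3}\chi'\tilde q\,dx\,dy. \tag{24}
$$

The stress $p=p_1+p_Y$, with $n$ given by (21), now solves the momentum constraint exactly.

Since $\int_{\mathbb R}dy/\ell=\pi/b$, we have $\Lambda=O(m/b)$ and $\lambda,W=O(m^2/b)$. Hence $p_Y=O\big(m^2/(b\ell^2)\big)$ and

$$
p,\,n=O(m/\ell^2),\qquad p=0=n\ \text{ for }x\ge x_3. \tag{25}
$$

On $[x_1,x_2]$ we have $\chi'=0$. Statement (b) then shows that $W$ and its first derivatives are $|\eta'|\,O(m^2/\ell)$. Together with (19) and (21), this gives

$$
p^{\mu\nu}-p_*^{\mu\nu},\ \ n-n_*=|\eta'|\,O(m^2/\ell^3)\qquad\text{on }[x_1,x_2]. \tag{26}
$$

In particular, the stress joins the starred one smoothly at $x_1$.

### 4.5. The Hamiltonian constraint

For the data obtained so far, $\mathcal H$ vanishes outside $[x_1,x_4]$. We claim that inside this interval

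$$
\mathcal H=|\eta'|\left[\frac{2G''}\rho\,\frac{\partial x}{\partial\rho}+O\Big(\frac{m^2}{\ell^4}\Big)\right]. \tag{27}
$$

On $[x_2,x_3]$, the leading term is (5) with $U=-\frac12\eta G''$. The contribution of $\chi\mathcal N$, the non-linear terms in $\mathcal R$, and the terms quadratic in $\pi$ are all $O(m^2/\ell^4)$. Since $|\eta'|$ is bounded below there, (27) holds.

On the edge strips we use (20). By (19) and $cm\le\ell$,

$$
\mathcal R=e^{-2u}\bar{\mathcal R}+4u_\rho/\rho+|\eta'|\,O(m^2/\ell^4),
$$

and $4u_\rho/\rho$ is the leading term of (27). On $[x_3,x_4]$ both $\bar{\mathcal R}$ and $\pi$ vanish, so (27) follows. On $[x_1,x_2]$ the starred data obey (1), so $\bar{\mathcal R}=O(m^2/\ell^4)$ cancels the starred quadratic terms. By (19) and (26), passing to the new metric and stress changes this balance by $|\eta'|\,O(m^2/\ell^4)$. This proves (27).

Now $G''\ge cm^2/\ell^2$, and for $x\le\pi/4$,

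$$
\frac1\rho\frac{\partial x}{\partial\rho}=\frac{\cot x}{b^2(\sinh^2y+\cos^2x)}\ge\frac1{\ell^2}.
$$

Choose $c_0\ge1$ so that the error term in (27) is at most $c_0m^2/\ell^4$ in modulus. This constant depends only on $\theta$ and $v_0$. We fix $c=c_0$ and require $m/b\le1/c_0$.

The bracket in (27) is then $O(m^2/\ell^4)$ and at least $m^2/\ell^4$. By (a), $\sqrt{\mathcal H}$ is smooth everywhere and is $O(m/\ell^2)$. We finally twist the data with

$$
\boxed{\,f(\rho,z)=-\int_\rho^\infty\frac{e^{A+B}}R\sqrt{2\mathcal H}\;d\rho'\,} \tag{28}
$$

For each $z$ the integrand has compact support away from the axis. There are three regions to consider.

- For $x\le x_1$, $f$ depends only on $z$. The twist is the diffeomorphism $\phi\to\phi+\int f\,dz$, which is smooth on the axis. The data remain vacuum, and in $\Omega_{2\theta/3}$ they are isometric to the seed.
- For $x_1\le x\le x_4$, the data are block diagonal. The lemma shows that all constraints hold.
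- Outside $\Omega_\theta$, $f=0$ and the data are $(\delta,0)$.

Equations (14), (17), (21), (23), (24) and (28) constitute the closed-form solution. For a Kerr hole, only the integrals (14) and (28) occur.

### 4.6. Diagnostics

Equation (28) gives $f=O(m/r^2)$ at large $r$, and each derivative gains a factor $1/r$. The twist therefore changes the Cartesian metric components by $O(m/r)$. Together with (17) and (25), this proves the stated fall-off.

**Energy.** Near infinity, $\gamma-\delta$ is the sum of three parts:

- the linear field $\mathcal M(\chi\Phi_0,\chi Q_0,0)$;
- the term $2\rho^2f\,d\phi\,dz$;
- a remainder $O\big(m^2/(br)\big)$.

The first differs from (7) by a solution of $\mathcal R_{\rm lin}=0$ that is smooth on all of $\mathbb R^3$. By the divergence theorem it has the same energy $\Gamma m$. The second is odd under $\phi\to-\phi$ and carries no ADM flux. The third contributes $O(m^2/b)$.

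**Momentum.** Up to $O\big(m^2/(br^2)\big)$, the components $\pi^{zz}$ and $\pi^{\rho z}$ derive from the stream function $\chi\Pi_0$. The resulting momentum is one quarter of the difference between its values at the south and north poles, which is $\Gamma mv$.

**Angular momentum.** The flux of $\pi^i{}_j(\partial_\phi)^j/8\pi$, taken with the normal and area element of $\gamma$, is conserved. On a small sphere it has the seed value $am$.

This completes the proof of the proposition. ∎

## 5. A brief history of exact and glued initial data

The time-symmetric solutions of the 1960s [3] exist in closed form because the Hamiltonian constraint reduces to Laplace's equation. Once Bowen–York momentum or spin is added [4], that equation becomes non-linear. Analytic treatments have been perturbative, recently to third order [10]. Spins beyond the Bowen–York limit are reached with conformally curved data and numerical elliptic solvers [11].

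Among exact spacetimes, the double-Kerr family has a singular strut between the holes, and the Kastor–Traschen family requires charge and a cosmological constant [12]. Koc has recently found exactly solvable Brill waves [13]. They are time symmetric, and their conformal factor is an infinite hypergeometric series.

Explicit solutions of the momentum constraint in the presence of a symmetry are well known [7, 14]. Tafel and Jóźwikowski [14] also remark that free functions in such data could in principle be used to satisfy the Hamiltonian constraint. The twist term in (10) is standard [6]. Rinne [15] prescribed it as free data and solved numerically for a conformal factor. We reverse this order and solve for the twist last.

A second line of work began with Corvino's gluing theorem and led to existence proofs for data with many Kerr regions [16]. Carlotto and Schoen [17] localized data in cones, and the idea of adding localized bodies is theirs. Optimal decay was obtained in [18]. Shen and Wan [19] have combined such cones into configurations with boosted, spinning Kerr sectors.

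These gluing theorems apply to more general data than our proposition does. Their solutions, however, are limits of iterations or are supplied by implicit function theorems. The closed-form shielding of Beig and Chruściel [5] is restricted to linearized gravity.

The quadratic energy of auxiliary waves is also exploited in obstruction-free gluing [20], where it adjusts finitely many charges. In (28) it solves the Hamiltonian constraint pointwise, and this is what removes the need to iterate.

## 6. The assembly of black-hole binaries

We now prove the theorem. Let $(\rho_I,z_I)$ be cylindrical coordinates about $L_I$, centred at $\vec r_I$, and put $s_I=\rho_I/\sqrt{z_I^2+b^2}$.

For $I\ne J$, the vectors $\vec e_I$, $\vec e_J$ and $\vec r_I-\vec r_J$ are linearly independent. The distance between points of $L_I$ and $L_J$ is therefore at least a positive constant times $(z_I^2+z_J^2+2b^2)^{1/2}$. Consequently the regions $\{s_I\le\kappa\}$ are disjoint for some $\kappa\in(0,1)$.

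Choose $\kappa'\in(0,\kappa)$ and define

$$
T(\vec r)=\sum_{I\text{ of type (K)}}\Theta\left(\frac{\ln(s_I/\kappa')}{\ln(\kappa/\kappa')}\right)\vec v_I\cdot(\vec r-\vec r_I). \tag{29}
$$

For these holes $|\vec v_I\cdot(\vec r-\vec r_I)|\le v_0\rho_I$. Also, $\rho_I|ds_I|\le2s_I$ where $s_I\le1$. Hence

$$
|dT|\le v_0\left(1+\frac{2\max|\Theta'|}{\ln(\kappa/\kappa')}\right),
$$

which is less than one for small $\kappa'$. The graph $t=T$ is then spacelike, and its data $(\gamma^0,K^0)$ solve (1).

In the region $s_I\le\kappa'$ the graph is part of a hyperplane. For type (K) this is the rest hyperplane of an observer with velocity $\vec v_I$, and for type (S) it is $t=0$. In Euclidean coordinates of that hyperplane, the data are $(\delta,0)$. The axial coordinate is still $z_I$, and the distance from the axis is at least $\rho_I\sqrt{1-v_0^2}$.

Choose $\theta$ with $\tan\theta<\kappa'\sqrt{1-v_0^2}$. In these coordinates $\Omega_\theta$ then lies inside $\{s_I<\kappa'\}$. In each such region we replace $(\delta,0)$ by the solution of the proposition, using the Kerr seed for type (K) and the moving Schwarzschild seed for type (S).

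The replacements have disjoint supports. The result is therefore a smooth solution of (1), and it has property 2. The stationary Killing vector of each seed tends to $\Gamma(1,v\vec e_I)$ in the frame of its hyperplane, with $v=0$ for Kerr. This gives property 1.

If $T=0$, the ADM integrals are sums of the individual ones. Each may be evaluated on spheres about $\vec r_I$. For the angular momentum, moving the centre costs the integral of an $O(r^{-3})$ function over a volume $O(r^2)$, which vanishes in the limit. The errors for energy and momentum are smaller still. On spheres about $\vec r_I$, axisymmetry eliminates the transverse components of momentum and spin. Property 3 now follows from Sec. 4.6. ∎

The threshold $\epsilon_0$ depends only on $\kappa$ and $v_0$. It is therefore uniform over compact sets of skew configurations. For $N=2$ we obtain two main families.

**Non-spinning binaries.** Take two holes in the plane $z=0$, with velocities $\vec w_1,\vec w_2$ in that plane and $(\vec w_1-\vec w_2)\times(\vec r_1-\vec r_2)\ne0$. In a frame moving perpendicular to the plane with speed $V\neq0$, their velocities are

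$$
\vec v_I=\sqrt{1-V^2}\,\vec w_I+V\vec e_z .
$$

The vectors $\vec v_1$, $\vec v_2$ and $\vec r_1-\vec r_2$ are linearly independent, so the lines along the velocities are skew. Type (S) thus provides asymptotically flat data for every mass ratio and every relative velocity with non-zero orbital angular momentum, at sufficiently large separation.

With the choice $V/\sqrt{1-V^2}=|\vec w_1-\vec w_2|$, the lines do not change when both speeds are scaled down together. The initial velocities of circular, elliptic, parabolic and hyperbolic Kepler orbits of fixed shape are therefore admissible at all large separations.

**Spinning binaries.** Specify two events $X_I$, four-velocities $u_I$, and unit spin directions $S_I\perp u_I$ in Minkowski spacetime. Suppose that $S_1$, $S_2$ and $X_1-X_2$ span a three-dimensional spacelike subspace. Take the corresponding hyperplane through the two events as $t=0$. The spin axes are then skew and $\vec v_I\perp\vec e_I$, so both holes are of type (K).

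This condition is open. It holds for slow motion whenever the two spin directions and the separation are linearly independent. Under the same independence assumption, it holds at any speeds below that of light when each spin is perpendicular to its velocity.

Every spin magnitude $|a_I|\le m_I$ is allowed. For small $\epsilon_0$, each exact Kerr region contains the bifurcation sphere of its hole or, in the extremal case, its cylindrical end.

## 7. Conclusions

The initial-data step of the BH two-body problem can be carried out in closed form for moving and spinning holes. Potentials confine each field, an explicit deformation makes the remaining constraint violation non-negative, and the integral (28) turns that violation into gravitational waves.

The result has four limitations.

1. We have not evaluated $c_0$ or $\epsilon_0$. The formulae do not require $c_0$, since any $c$ between $c_0$ and $b/m$ gives a solution, for instance $c=\ln(b/m)$ when $m/b$ is small. We do not claim that the separations customary in simulations are admissible.
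2. The shielding waves are spurious from an astrophysical point of view. Their effect on the energy is $O(m^2/b)$, a vanishing fraction of the mass at large separation, but this has the same scaling as the Newtonian binding energy.
3. Two spinning holes with parallel or intersecting axes are excluded. When a spinning hole moves, the slice approaches the Minkowski graph (29) at infinity and not a hyperplane.
4. We prove nothing about the evolution through inspiral and merger, for which the numerical methods reviewed in [1] remain necessary.

Within these limits, the data are exact solutions with no overall symmetry, and they can be evaluated pointwise by quadrature. They could serve as test cases for constraint solvers and evolution codes at extremal spin and large boost. A natural next step is a one-sided version of the proposition, which could admit parallel spins.
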